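\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\mathsf{add}}

\begin{document}

\title[Semi-steady NCCRs via Euler's formula]
{Semi-steady non-commutative crepant resolutions\\ via Euler's formula}
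\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakajima characterized square dimer models as the isoradial dimer models whose
non-commutative crepant resolutions (= NCCRs) are semi-steady but not steady,
and showed that their polygons are exactly the lattice parallelograms.
We give a short proof of this theorem, based on Euler's formula and a rotation by $180^\circ$.
The proof shows that isoradiality can be weakened to consistency.
It also recovers the characterization of hexagonal dimer models by steady NCCRs,
due to Iyama and Nakajima.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Overview and Motivations}

Let $R$ be a complete local Gorenstein normal domain and $M\neq0$ a reflexive $R$-module.
Following Van den Bergh \cite{VdB}, one calls $\End_R(M)$ a
\emph{non-commutative crepant resolution} (= \emph{NCCR}) of $R$ if it has finite global dimension
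and is maximal Cohen-Macaulay over $R$.
For toric singularities of dimension three, such algebras are supplied by consistent dimer models,
which are certain bipartite graphs on the two-torus \cite{Bro,IU2,Boc1}.
The two most symmetric kinds of dimer models, the hexagonal and the square ones,
are detected by the following conditions on $M$.

\begin{definition}[{\cite{IN,Nak}}]
Let $M=\bigoplus_iM_i$ be a reflexive $R$-module with each $M_i$ indecomposable,
and assume that $M$ is a \emph{generator}, meaning that $R\in\add_RM$.
\begin{enumerate}[\rm(1)]
\item $M$ is \emph{steady} if every $\Hom_R(M_i,M)$ lies in $\add_RM$.
\item $M$ is \emph{semi-steady} if every $\Hom_R(M_i,M)$ lies in $\add_RM$ or in $\add_RM^*$.
\end{enumerate}
An NCCR is \emph{(semi-)steady} if it is isomorphic as an $R$-algebra to $\End_R(M)$
for a (semi-)steady $M$.
\end{definition}

Iyama and Nakajima proved that the consistent dimer models giving steady NCCRs are the hexagonal ones
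\cite[Corollary~1.7]{IN}. The square case is the main theorem of \cite{Nak},
where the dimer model is assumed to be isoradial.
The proof there starts from a structure theorem for the class group \cite[Theorem~2.6]{Nak},
which forces the toric diagram to be a quadrangle.
Quadrangles other than parallelograms are then excluded by a study of crossing zigzag paths,
and this step uses isoradiality.
The remaining implications use the Hanany-Vegh algorithm \cite{HV},
a comparison with the opposite quiver, and the result of \cite{IN}.
Our purpose is to give a direct proof which needs none of these steps.

\subsection{Semi-steady NCCRs and regular dimer models}

We call a dimer model \emph{regular} if it is hexagonal or square (see Section~\ref{sec_regular}),
and we treat the two cases together.

\begin{theorem}[{see Theorem~\ref{thm_regular}}]
\label{intro_regular}
A consistent dimer model gives a semi-steady NCCR if and only if it is regular.
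It gives a steady NCCR if and only if it is hexagonal.
\end{theorem}

The polygons of regular dimer models are easy to compute,
and so we obtain \cite[Theorem~4.2]{Nak}, with or without isoradiality.

\begin{theorem}[{see Theorem~\ref{main_thm} for the full statement}]
The consistent dimer models giving semi-steady NCCRs that are not steady are exactly the square ones.
They are isoradial, and a $3$-dimensional complete local Gorenstein toric singularity is associated
with one of them if and only if its toric diagram is a parallelogram.
\end{theorem}

Here is the idea. The arrows of the quiver dual to a dimer model are labeled by monomials,
and the labels of the arrows leaving a vertex $i$ depend only on the $R$-module $\Hom_R(M_i,M)$.
If $M$ is semi-steady, this module is $M$ or $M^*$.
It follows that all faces have the same number $2d$ of sides,
and that all nodes have valency between $3$ and $2d$.
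By Euler's formula the average valency is $2d/(d-1)$, which leaves only the square and hexagonal tilings.
Conversely, in these two tilings a half-turn exchanges any two adjacent faces,
and it shows that their modules are dual to each other.

The one substantial result that we quote is the construction of the NCCR of an arbitrary
consistent dimer model (Theorem~\ref{thm_NCCR}), which is also the starting point of \cite{Nak}.
Several of our other ingredients have precedents.
The labeling is that of Craw and Quintero V\'elez, and Lemma~\ref{lem_arrows} is a form of their
observation that the dual quiver is a quiver of sections \cite[Lemma~5.1]{CQV}.
The facts in Section~\ref{sec_regular} are essentially known;
see \cite{UY} for triangles and \cite{Boc2,Nak} for parallelograms.
We prove them with the usual computation of the slope of a perfect matching (cf.\ \cite{KOS}).
In related work, Bocklandt \cite{Boc2} connected the toric NCCRs of abelian quotients of the conifold
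by mutations, and Tomonaga \cite{Tom} classified toric NCCRs, with their quivers,
when the class group has rank one. Our proof uses neither result.
What we add is the counting argument above and the use of the half-turn.

Section~\ref{sec_dimer} collects the background, and Section~\ref{sec_regular} describes regular dimer models.
The theorems are proved in Section~\ref{sec_main}, and Section~\ref{sec_ex} contains two examples.

\subsection*{Notations and Conventions}
The field $k$ is algebraically closed of characteristic zero.
We write $M^*=\Hom_R(M,R)$, and $\add_RM$ for the category of summands of finite direct sums of copies of $M$.
Since $R$ is complete local, the Krull-Schmidt theorem is available.
Paths and morphisms are composed from left to right.
We put $\NN=\{0,1,2,\dots\}$ and order $\NN^n$ componentwise.

\section{\bf NCCRs arising from dimer models}
\label{sec_dimer}

\subsection{Preliminaries on toric singularities}

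Let $\Delta\subset\RR^2$ be a lattice polygon with vertices $v_1,\dots,v_n$,
considered up to affine lattice isomorphism. Let $G$ be the cokernel of
\[
\ZZ^3\to\ZZ^n,\qquad y\mapsto\bigl(\langle y,(v_s,1)\rangle\bigr)_{s=1}^n,
\]
and write $[u]\in G$ for the class of $u\in\ZZ^n$.
For $g\in G$, let $T(g)\subset k[[x_1,\dots,x_n]]$ consist of the series in the monomials $x^u$ with $[u]=g$.
Then $R=T(0)$ is the $3$-dimensional complete local Gorenstein toric singularity with
\emph{toric diagram} $\Delta$.
The $T(g)$ are pairwise non-isomorphic reflexive $R$-modules of rank one, and multiplication gives
$T(h-g)\cong\Hom_R(T(g),T(h))$ (see e.g., \cite[Chapter~4]{BG}).
In particular $T(g)^*\cong T(-g)$.

\subsection{Dimer models and their quivers}

A \emph{dimer model} $\Gamma$ is a finite decomposition of the oriented two-torus into polygonal faces,
with nodes colored black and white so that each edge has one end of each color.
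As in \cite{Nak}, bivalent nodes are assumed to have been removed,
so that \emph{every node has valency at least $3$}.
The sides of a face are counted on the universal cover.

The dual quiver $Q$ has a vertex for each face, and an arrow across each edge
which keeps the white end on its right. We write $Q_0$ for its set of vertices.
The arrows across the sides of a face point alternately inward and outward.
Hence a face with $2d$ sides has $d$ incoming and $d$ outgoing arrows.
The arrows around a node form an oriented cycle, so $Q$ is strongly connected.

For an arrow $a$, let $ap_a^+$ and $ap_a^-$ be the cycles around the two ends of the dual edge.
The \emph{complete Jacobian algebra} $\calP$ is the complete path algebra of $Q$ over $k$
modulo the closed ideal generated by all $p_a^+-p_a^-$. We denote the trivial path at $i$ by $e_i$.
The paths $p_a^\pm$ have length at least $2$, and therefore:
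\begin{enumerate}
\item[(P0)] A path of length at most $1$ is not equal in $\calP$ to any other path.
\end{enumerate}

\subsection{Consistency condition and NCCRs}

A \emph{zigzag path} follows the edges of $\Gamma$, taking the sharpest right turn at white nodes
and the sharpest left turn at black nodes.

\begin{definition}[{see \cite{IU1} and \cite[Section~3.3]{Nak}}]
A dimer model is \emph{consistent} if no zigzag path is homologically trivial and, on the universal cover,
no zigzag path repeats an edge and no two zigzag paths pass through two common edges in the same order.
It is \emph{isoradial} if its zigzag paths are simple closed curves and, on the universal cover,
two distinct zigzag paths have at most one common edge. The second condition implies the first.
\end{definition}

A \emph{perfect matching} is a set of edges which contains exactly one edge at each node.
Orient the edges from white to black and fix a perfect matching $\sfP_0$.
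For each perfect matching $\sfP$, the $1$-cycle $\sfP-\sfP_0$ has a class in the first homology group of the torus.
The convex hull $\Delta$ of these classes is the \emph{perfect matching polygon}.

Let $\Gamma$ be consistent. We say that $\Gamma$ is \emph{associated with} the singularity $R$
whose toric diagram is $\Delta$.
Each vertex $v_s$ of $\Delta$ comes from a unique perfect matching $\sfP_s$, called \emph{extremal}
\cite[Proposition~9.2]{IU2}.
The \emph{label} $\ell(a)\in\{0,1\}^n$ of an arrow $a$, or of its dual edge,
has $s$-th entry $1$ exactly when that edge belongs to $\sfP_s$.
The label $\ell(p)\in\NN^n$ of a path $p$ is the sum of the labels of its arrows.

\begin{theorem}[{see \cite{Bro,IU2,Boc1}, and \cite[Section~5]{CQV} for the labels}]
\label{thm_NCCR}
Let $\Gamma$ be a consistent dimer model associated with $R$.
For a path $p$ from $i$ to $j$, the class $g_{ij}\coloneqq[\ell(p)]\in G$ depends only on $i$ and $j$,
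and $p\mapsto x^{\ell(p)}$ induces an isomorphism $e_i\calP e_j\cong T(g_{ij})$.
For every $i\in Q_0$, these isomorphisms identify $\calP$ with
\[
\End_R(T^i),\qquad\text{where}\quad T^i\coloneqq\bigoplus_{j\in Q_0}T(g_{ij})\cong e_i\calP,
\]
and this algebra is an NCCR of $R$.
\end{theorem}

This is the NCCR \emph{given by} $\Gamma$. Note that $g_{ii}=0$ and $g_{ij}+g_{jm}=g_{im}$.
The injectivity and surjectivity of $e_i\calP e_j\to T(g_{ij})$ give the following.
\begin{enumerate}
\item[(P1)] Two paths from $i$ to $j$ with the same label are equal in $\calP$.
\item[(P2)] Every $u\in\NN^n$ with $[u]=g_{ij}$ is the label of a path from $i$ to $j$.
\end{enumerate}

\begin{remark}
The cited papers treat the graded algebra, and Theorem~\ref{thm_NCCR} is the completed version
(cf.\ \cite[Theorem~3.9]{Nak}). Their notions of consistency agree by \cite{Boc1,IU1}.
In \cite{Nak} the divisorial ideals are indexed with the opposite sign.
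This replaces each $T^i$ by its dual and has no effect on the criterion of Lemma~\ref{lem_sets} below.
\end{remark}

\section{\bf Basic properties of regular dimer models}
\label{sec_regular}

Let $\widetilde\Gamma_3$ be the tiling of $\RR^2$ by regular hexagons and $\widetilde\Gamma_4$ the square grid,
both with edges of length one and nodes colored alternately.
In $\widetilde\Gamma_r$, the vectors from a white node to its neighbors are the same for all white nodes.
We call them $\eps_1,\dots,\eps_r$, in counterclockwise order and with indices modulo $r$.
They are the vertices of an equilateral triangle if $r=3$, and of a square if $r=4$.
The color-preserving translations form the lattice
\[
\Lambda_r=\ZZ(\eps_2-\eps_1)+\ZZ(\eps_r-\eps_1),
\]
which acts simply transitively on the white nodes.
A sublattice $\Lambda\subset\Lambda_r$ of finite index $N$ gives a dimer model $\widetilde\Gamma_r/\Lambda$
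on $\RR^2/\Lambda$ with $N$ white nodes.

We call a dimer model \emph{hexagonal} (resp.\ \emph{square}) if a homeomorphism of tori,
preserving orientation and colors, carries it to some $\widetilde\Gamma_3/\Lambda$ (resp.\ $\widetilde\Gamma_4/\Lambda$).
In the language of \cite{IN,Nak}, it is homotopy equivalent to a regular hexagonal (resp.\ square) dimer model.

\begin{lemma}
\label{lem_flat}
If all faces of a dimer model have $6$ sides and all nodes have valency $3$, then it is hexagonal.
If all faces have $4$ sides and all nodes have valency $4$, then it is square.
\end{lemma}

\begin{proof}
Give each face the metric of a regular polygon with sides of length one.
The angles at each node add up to $2\pi$, so the torus becomes flat, and hence isometric to some $\RR^2/\Lambda$.
The dimer model lifts to an edge-to-edge tiling of $\RR^2$ by regular hexagons or squares,
whose coloring is invariant under $\Lambda$.
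\end{proof}

\begin{proposition}
\label{prop_regular}
Let $\Gamma=\widetilde\Gamma_r/\Lambda$ and $N=[\Lambda_r:\Lambda]$.
Let $\sfP_s$ be the perfect matching formed by the edges whose vector, from white to black, is $\eps_s$.
\begin{enumerate}[\rm(a)]
\item $\Gamma$ is isoradial.
\item The perfect matching polygon of $\Gamma$, with respect to the lattice $\Lambda$,
has the vertices $N(\eps_s-\eps_1)$ for $s=1,\dots,r$. The extremal perfect matchings are $\sfP_1,\dots,\sfP_r$.
\item As $\Lambda$ varies, the polygons obtained are exactly the lattice triangles if $r=3$,
and exactly the lattice parallelograms if $r=4$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A zigzag path takes the steps $-\eps_s$ and $\eps_{s+1}$ alternately, for some $s$.
It is thus a component of the union of the disjoint perfect matchings $\sfP_s$ and $\sfP_{s+1}$,
and so a simple closed curve.
On the universal cover, the midpoints of its edges lie on a line with direction $\eps_{s+1}-\eps_s$.
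The two zigzag paths through an edge of $\sfP_s$ have the non-parallel directions
$\eps_{s+1}-\eps_s$ and $\eps_s-\eps_{s-1}$, so they have no other common edge.

(b) Identify $\mathrm{H}_1(\RR^2/\Lambda,\ZZ)$ with $\Lambda$,
so that the class of a $1$-cycle is the sum of its edge vectors.
A perfect matching $\sfP$ has $N$ edges, and the class of $\sfP-\sfP_1$ is
\[
\sum_{s=1}^r\frac{|\sfP\cap\sfP_s|}{N}\cdot N(\eps_s-\eps_1).
\]
This is a convex combination of the points $N(\eps_s-\eps_1)$, which are the vertices of a regular $r$-gon.
It equals the $s$-th vertex exactly when $\sfP=\sfP_s$.

(c) By (b), the polygon is a triangle if $r=3$ and a parallelogram if $r=4$.
Conversely, let $\Delta$ be a lattice triangle or parallelogram with vertices
$v_1=0,v_2,\dots,v_r\in\ZZ^2$ in cyclic order.
Put $L=\ZZ v_2+\ZZ v_r$ and $N=[\ZZ^2:L]$.
There is a linear automorphism $\varphi$ of $\RR^2$ with $\varphi(v_s)=N(\eps_s-\eps_1)$ for all $s$,
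and $\varphi(L)=N\Lambda_r$.
Since $N\ZZ^2\subset L$, the lattice $\Lambda\coloneqq\varphi(\ZZ^2)$ is contained in $\Lambda_r$. Its index is
\[
[\Lambda_r:N\Lambda_r]/[\Lambda:N\Lambda_r]=N^2/N=N.
\]
By (b), the lattice isomorphism $\varphi\colon\ZZ^2\to\Lambda$ carries $\Delta$ to the perfect matching polygon
of $\widetilde\Gamma_r/\Lambda$.
\end{proof}

\section{\bf Semi-steady NCCRs arising from dimer models}
\label{sec_main}

Let $\Gamma$ be a consistent dimer model. We record the summands of $T^i$ in the finite set
\[
S_i\coloneqq\{g_{ij}\mid j\in Q_0\}\subset G.
\]
The first lemma restates the definitions in terms of these sets (cf.\ \cite[Lemma~4.1]{Nak}).

\begin{lemma}
\label{lem_sets}
The NCCR $\calP$ is semi-steady if and only if $S_j\in\{S_i,-S_i\}$ for all $i,j\in Q_0$.
It is steady if and only if $S_j=S_i$ for all $i,j\in Q_0$.
\end{lemma}

\begin{proof}
Each $T^i$ is a generator with endomorphism algebra $\calP$, and there are no others.
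Indeed, if $M$ is such a generator, then $M\cong\Hom_R(R,M)$ is an indecomposable projective $\calP$-module,
so $M\cong e_i\calP\cong T^i$ for some $i$.

We have $\Hom_R(T(g_{ij}),T^i)\cong T^j$.
By the Krull-Schmidt theorem, this module lies in $\add_RT^i$ if and only if $S_j\subset S_i$,
and in $\add_R(T^i)^*$ if and only if $S_j\subset-S_i$.
Either inclusion is an equality, because $S_j=S_i-g_{ij}$ has as many elements as $S_i$.
\end{proof}

Next we read off the arrows at $i$ from $S_i$.
For $S\subset G$, let $\mu(S)$ be the set of minimal elements of $\{u\in\NN^n\mid u\ne0,\ [u]\in S\}$.

\begin{lemma}
\label{lem_arrows}
The labeling $\ell$ maps the arrows starting at $i$ bijectively onto $\mu(S_i)$,
and the arrows ending at $i$ bijectively onto $\mu(-S_i)$.
\end{lemma}

\begin{proof}
No arrow $a\colon i\to j$ has label $0$.
Otherwise $g_{ji}=0$, so (P2) gives a path $q$ from $j$ to $i$ with label $0$.
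Then $aq=e_i$ in $\calP$ by (P1), contrary to (P0).

By (P2), the non-zero $u\in\NN^n$ with $[u]\in S_i$ are therefore exactly the labels of the nontrivial paths
starting at $i$. The label of such a path is at least that of its first arrow.
So every element of $\mu(S_i)$ is the label of an arrow starting at $i$.

Now let $a\colon i\to j$ be an arrow, and let $p$ be a nontrivial path from $i$ to a vertex $m$
with $\ell(p)\le\ell(a)$.
The class of $\ell(a)-\ell(p)$ is $g_{ij}-g_{im}=g_{mj}$,
so by (P2) it is the label of a path $q$ from $m$ to $j$.
Then $pq=a$ in $\calP$ by (P1), and hence $p=a$ by (P0).
This shows both that $\ell(a)\in\mu(S_i)$ and that no other arrow starting at $i$ has the same label.

The classes of the paths ending at $i$ are the $g_{ji}=-g_{ij}$, so the second assertion follows by symmetry.
\end{proof}

\begin{theorem}
\label{thm_regular}
Let $\Gamma$ be a consistent dimer model.
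\begin{enumerate}[\rm(a)]
\item $\Gamma$ gives a semi-steady NCCR if and only if it is regular.
\item $\Gamma$ gives a steady NCCR if and only if it is hexagonal.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\calP$ is semi-steady. Fix a face $i$, let $2d$ be the number of its sides, and put $S=S_i$.
By Lemma~\ref{lem_arrows}, we have $|\mu(S)|=|\mu(-S)|=d$.
Every $S_j$ is $S$ or $-S$ by Lemma~\ref{lem_sets}.
Applying Lemma~\ref{lem_arrows} at each $j$, we see that every face has $2d$ sides
and that the labels of all edges lie in $\mu(S)\cup\mu(-S)$.

The edges at a node have non-zero labels with disjoint supports,
since a perfect matching contains only one of these edges.
In particular their labels are distinct, and so
\begin{equation}
\label{eq_valency}
3\le\text{the valency of any node}\le 2d.
\end{equation}
Let $V,E,F$ be the numbers of nodes, edges and faces.
Then $E=dF$, and Euler's formula $V-E+F=0$ gives $V=(d-1)F$. Hence the average valency is
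\[
\frac{2E}{V}=\frac{2d}{d-1}.
\]
By \eqref{eq_valency}, we must have $d=2$ or $d=3$.
If $d=2$, the average equals the upper bound in \eqref{eq_valency}, so all nodes have valency $4$.
If $d=3$, it equals the lower bound, so all nodes have valency $3$.
By Lemma~\ref{lem_flat}, $\Gamma$ is square in the first case and hexagonal in the second.
If $\calP$ is steady, then all $S_j$ equal $S$, and the labels of all edges lie in $\mu(S)$.
The upper bound in \eqref{eq_valency} then improves to $d$, so $d=3$.

\medskip

Conversely, suppose that $\Gamma=\widetilde\Gamma_r/\Lambda$. We claim that
\begin{equation}
\label{eq_turn}
S_j=-S_i\quad\text{for every arrow }i\to j.
\end{equation}
Let $\rho$ be the half-turn about the midpoint of a lift of the dual edge.
It is a symmetry of the tiling, and it descends to the torus because $-\Lambda=\Lambda$.
It exchanges the two faces along the edge, so $\rho(i)=j$.
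It also exchanges the two ends of the edge, and hence the two colors.
Thus an edge with white end $w$ and black end $b$ goes to an edge with white end $\rho(b)$ and black end $\rho(w)$.
Since $\rho(w)-\rho(b)=b-w$, Proposition~\ref{prop_regular}(b) shows that $\rho$ preserves labels.
Since $\rho$ preserves the orientation and exchanges the colors, it reverses arrows.
A path from $i$ to $m$ therefore yields a path from $\rho(m)$ to $j$ with the same label.
Hence $g_{im}=-g_{j\rho(m)}$ for all $m\in Q_0$, which proves \eqref{eq_turn}.

As $Q$ is connected, \eqref{eq_turn} and Lemma~\ref{lem_sets} show that $\calP$ is semi-steady.
If $r=3$, every vertex $i$ lies on a cycle of length $3$, and \eqref{eq_turn} gives $S_i=-S_i$.
Then all the $S_i$ coincide, and $\calP$ is steady.
\end{proof}

We can now state the main theorem. Without condition (4), and with its last assertion restricted to
isoradial models, it is \cite[Theorem~4.2]{Nak}.

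\begin{theorem}
\label{main_thm}
For a $3$-dimensional complete local Gorenstein toric singularity $R$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item The toric diagram of $R$ is a parallelogram.
\item Some consistent dimer model associated with $R$ is square.
\item Some isoradial dimer model associated with $R$ gives a semi-steady NCCR that is not steady.
\item Some consistent dimer model associated with $R$ gives a semi-steady NCCR that is not steady.
\end{enumerate}
Moreover, a consistent dimer model gives a semi-steady NCCR that is not steady if and only if it is square.
\end{theorem}

\begin{proof}
The last assertion follows from Theorem~\ref{thm_regular}, since no dimer model is both square and hexagonal.
Square dimer models are isoradial by Proposition~\ref{prop_regular}(a), so (2), (3) and (4) are equivalent.
The equivalence of (1) and (2) is Proposition~\ref{prop_regular}(a) and (c).
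\end{proof}

In the same way, Theorem~\ref{thm_regular} and Proposition~\ref{prop_regular} sharpen \cite[Corollary~4.5]{Nak}.

\begin{corollary}
A consistent dimer model which gives a semi-steady NCCR is automatically isoradial,
and its perfect matching polygon is a triangle or a parallelogram. \qed
\end{corollary}

\section{\bf Examples}
\label{sec_ex}

\begin{example}
The parallelogram with sides $v_2=(3,-2)$ and $v_4=(2,2)$ is the one on which the Hanany-Vegh algorithm is run
in \cite[Section~4]{Nak}. Take $\eps_1=(1,0)$ and $\eps_2=(0,1)$.
In the proof of Proposition~\ref{prop_regular}(c) we have $N=10$, $\varphi(1,0)=(-4,0)$ and $\varphi(0,1)=(-1,-5)$.
So the square grid modulo $\ZZ(4,0)+\ZZ(1,5)$ is a dimer model for this parallelogram.
It has $20$ faces, and its NCCR is semi-steady but not steady.
\end{example}

\begin{example}
Let $\Delta$ have the vertices $(0,1),(-1,0),(0,-1),(1,-1)$.
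Then $G\cong\ZZ$, and $x_1,\dots,x_4$ have degrees $1,-2,3,-2$.
The module $T(0)\oplus T(1)\oplus T(2)\oplus T(3)$ gives an NCCR (see \cite[Example~5.3]{Nak}),
which comes from a consistent dimer model (see \cite{Boc2}).
The sets $S_i$ are the four translates of $\{0,1,2,3\}$ that contain $0$.
Writing labels as monomials, we find
\[
\mu(\{0,1,2,3\})=\{x_1,\,x_3\},\qquad \mu(\{-1,0,1,2\})=\{x_1,\,x_2x_3,\,x_3x_4\}.
\]
By Lemma~\ref{lem_arrows}, the dimer model has both a quadrangular and a hexagonal face.
Hence its NCCR is not semi-steady.
\end{example}

\end{document}
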